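\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Online Independent Set Without Independence:\\ Byzantine Secretaries on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online maximum (weight) independent set when the input may be almost entirely adversarial. The graph has $n$ nodes, is known in advance, and is otherwise arbitrary. The only stochastic assumption concerns a hidden set of green nodes: given the past, each green node that is still outstanding arrives next with a probability that is prescribed up to a constant factor. Arrivals need not be independent, and an adaptive adversary controls all other nodes. This model contains the Byzantine secretary model, for which polylogarithmic guarantees were known only under special constraints such as matroids and packing programs with large capacities.

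We show that competitive ratio $O(\log n)$ against the best green solution is achievable for maximum independent set on every graph, and that this is optimal. For maximum-weight independent set we obtain ratio $O(\log^2 n)$ and a lower bound of $\Omega(\log^2 n/\log\log n)$. Both lower bounds hold in the Byzantine secretary model. Both upper bounds hold for every downward-closed feasibility constraint. The results are information-theoretic. The algorithm builds a fictitious optimal solution from the arriving nodes, and the main step of the analysis shows that the input reveals almost nothing about this solution.
\end{abstract}

\section{Introduction}

In admission control, requests arrive over time and must be granted or refused on the spot. If conflicts between requests are the edges of a graph, the granted requests must form an independent set. The goal is to maximize its size (Max-IS) or its weight (Max-Weight-IS). On worst-case inputs no online algorithm does well. Even if the $n$-node graph of all potential requests is known beforehand and computation is free, the competitive ratio of randomized algorithms is $n^{\Omega(1)}$~\cite{BFL}.

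G\"obel, Hoefer, Kesselheim, Schleiden, and V\"ocking~\cite{GHKSV} showed that randomness in the input removes this obstacle, and that the precise kind of randomness matters little. For graphs of inductive independence number $\rho$, they obtained ratio $O(\rho^2)$ for Max-IS and $O(\rho^2\log n)$ for Max-Weight-IS in secretary, prophet-inequality, and period models. Rubinstein~\cite{Rub} later obtained polylogarithmic ratios in the first two models for arbitrary downward-closed constraints.

These results need the \emph{whole} input to be random, with the nodes behaving independently. The algorithms learn from a sample or a given distribution and then trust what they have learned. A single source of requests that changes its behavior over time voids the guarantees. G\"obel et al.\ close their paper by asking how far independence between nodes can be relaxed.

We show that, on a known graph, very little of it is needed. It suffices that the nodes of the solution we compete with arrive at a roughly steady rate. Everything else may be adversarial, and the graph may be arbitrary.

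\subsection{Description of the models}

The algorithm knows a set $V$ of $n\ge 2$ nodes and a downward-closed family $\F\subseteq 2^V$, whose members we call independent sets. The main example is the family of independent sets of a graph. The variants in~\cite{GHKSV} with arrival and departure times and with edge-weighted conflict graphs are further examples. We assume that all singletons are independent, as other nodes can be ignored. A node reveals its identity and its non-negative integer weight when it arrives, and it must then be accepted or rejected. Nodes are green or red, and the colors are never revealed.

\begin{itemize}
\item \emph{Byzantine secretary model}~\cite{BGSZ}: The adversary fixes all colors, all weights, and an arrival time in $[0,1]$ for each red node. Then each green node receives an independent uniform arrival time in $[0,1]$. The algorithm observes the times.
\item \emph{Rate model:} There are $K$ steps with at most one arrival each. The adversary fixes the green nodes and their weights, and generates the arrivals by any random process it likes, subject to one rule. Given the past, each green node that has not yet arrived is the arrival of the current step with probability between $1/(cK)$ and $1/K$. The parameters $K$ and $c\ge1$ are known.
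\end{itemize}

For Max-IS all weights are $0$ or $1$, nodes of weight $0$ are treated as absent, and $\OPT$ is the size of a largest independent set of green nodes. For Max-Weight-IS, $\OPT$ is the maximum weight of an independent set of green nodes after one heaviest green node has been deleted. This is the standard benchmark, and the deletion is unavoidable even if only one node is to be selected~\cite{BGSZ}. An algorithm is \emph{$\alpha$-competitive} if the weight $\ALG$ of its output satisfies $\E[\ALG]\ge\OPT/\alpha$ on every instance. Accepted red nodes count towards $\ALG$.

\subsection{Our Contribution}

In Section~\ref{sec:model} we show that algorithms for the rate model carry over to the Byzantine secretary model, and we reduce the design of such algorithms to a Bayesian problem.

Section~\ref{sec:unweighted} contains our main result. For every downward-closed family there is an $O(c\log n)$-competitive algorithm for Max-IS in the rate model. We also prove a lower bound of $\Omega(\log n)$ for graphs in the Byzantine secretary model. Hence the optimal ratio is $\Theta(\log n)$ in both models, for constant $c\geq 2$. Without any red nodes the ratio is already $\Omega(\log n/\log\log n)$~\cite{BIK}. So unlimited adversarial interference costs at most a factor $O(\log\log n)$.

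In Section~\ref{sec:weighted} we obtain ratio $O(c^2\log^2 n)$ for Max-Weight-IS. We show that $\Omega(\log^2 n/\log\log n)$ is necessary, again for graphs in the Byzantine secretary model. In purely random order the optimal weighted ratio for downward-closed families is $\Theta(\log n)$~\cite{RS,Zhang}. With weights, red nodes therefore cost almost a full logarithmic factor.

Two limitations should be kept in mind. First, our algorithms know $\F$ in advance, unlike the secretary algorithms in~\cite{GHKSV,Rub}. Second, they are obtained through the minimax theorem and are not efficient. On general graphs, polynomial running time is ruled out by the inapproximability of the offline problem~\cite{Zuckerman}, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\subsection{Related Work}

The Byzantine secretary model is due to Bradac, Gupta, Singla, and Zuzic~\cite{BGSZ}, inspired by a model of Kesselheim and Molinaro~\cite{KM}. They gave algorithms for a single item, for large knapsacks, and for matroids. Argue, Gupta, Molinaro, and Singla~\cite{AGMS} improved the single-item and matroid bounds and treated packing integer programs with large capacities. Garg et al.~\cite{GKRS} studied matching and submodular maximization under adversarial injections. We know of no earlier polylogarithmic bound for general graphs or downward-closed families in these models. Other work relaxes independence through linear correlations~\cite{ISW} or Markov random fields~\cite{GGPS}, again for specific constraints.

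For fully stochastic inputs, downward-closed families are well understood. Rubinstein~\cite{Rub} proved ratio $O(\log n)$ for $0/1$ weights in the secretary and prophet-inequality models. Rubinstein and Singla~\cite{RS} extended the secretary bound to general weights, and Zhang~\cite{Zhang} proved it tight. Zhang also showed that the weighted prophet ratio is $\Theta(\log^2 n/\log\log n)$.

We borrow several ideas. The use of the minimax theorem and of posterior medians, as well as the way we estimate the scale of the weights, appear in~\cite{BGSZ}. Rubinstein's prophet algorithm~\cite{Rub} also pretends that certain nodes have arrived. Conditioning on a random number of samples is the pinning technique of~\cite{Montanari,RT}, and choosing a random time at which predictions are stable is in the spirit of~\cite{Drucker}. Running an unweighted algorithm above a random threshold follows~\cite{GHKSV}. Our lower bounds combine mutually exclusive groups~\cite{BIK}, candidates that drop out at random times as in the problem of picking a winner~\cite{AAFL}, and layers of equal total weight~\cite{GHKSV,RS,Zhang}. The main new ingredients are the coupling in Algorithm~\ref{alg:unweighted} and Lemmas~\ref{lem:open} and~\ref{lem:leak}.

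\section{Rate Model}\label{sec:model}

An instance consists of a set of green nodes with weights $w(v)$ and a random sequence $X=(X_1,\dots,X_K)$. Each $X_s$ is a node with a weight, or the symbol $\bot$ for no arrival. No node occurs twice, and a green node $v$ occurs only with weight $w(v)$. We write $X_{<s}$ and $X_{\le s}$ for prefixes and set $\gamma=1/(cK)$. For every step $s$ and every green node $v$ that does not occur in $X_{<s}$, we require
\begin{equation}\label{eq:rate}
\gamma\;\le\;\Pr[X_s=v\mid X_{<s}]\;\le\;1/K .
\end{equation}
The sequence is independent of the coins of the algorithm. Nothing else is assumed. In particular, the adversary may choose each red node and its weight in view of all earlier arrivals, and may keep changing the rate of each green node within the allowed range. A green node counts towards $\OPT$ even if it happens not to arrive.

\begin{proposition}\label{prop:byz}
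Suppose that for $c=2$ and every $K$ there is an $\alpha$-competitive algorithm for Max-IS (Max-Weight-IS) in the rate model. Then there is a $4\alpha$-competitive algorithm for Max-IS (Max-Weight-IS) in the Byzantine secretary model.
\end{proposition}

\begin{proof}
With probability $\frac12$, accept only a uniformly random node of $V$. Otherwise let $K=\lceil4\alpha n^4\rceil$, divide $[0,\frac12]$ into $K$ slots of equal length, and pass the first arrival of each slot (or $\bot$) to the given algorithm. If some weight exceeds $n\cdot\OPT$, the first option has expected weight at least $\OPT$. So assume that no weight does. Then every output has weight at most $n^2\,\OPT$.

Compare the sequence we pass on with the following ideal one. In step $s$, each green node not shown so far is shown with probability $\gamma_s=1/(2K-s+1)$. With the remaining probability, the first red node of slot $s$ is shown, if there is one. This is an instance of the rate model with $c=2$.

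In the real process, the outstanding green nodes fall into slot $s$ independently, each with probability $\gamma_s\le 1/K$. This differs from selecting at most one of them, each with probability $\gamma_s$, by at most $(n/K)^2$ in total variation. Apart from this, the two sequences can part only when a green node falls into one of the at most $n$ slots that contain a red node. They can thus be coupled to agree except with probability $K(n/K)^2+n\cdot n/K=2n^2/K$. The second option therefore has expected weight at least $\OPT/\alpha-2n^4\,\OPT/K\ge\OPT/(2\alpha)$.
\end{proof}

For Max-IS, call a joint distribution of a non-empty set $T\in\F$ and a sequence $X\in(V\cup\{\bot\})^K$ a \emph{prior} if, conditioned on any value of $T$, the sequence $X$ is an instance of the rate model with green set $T$.

\begin{lemma}\label{lem:minimax}
Suppose that for every prior there is an online algorithm, which knows the prior but not $T$, with $\E[\ALG]\ge\E|T|/\alpha$. Then there is an $\alpha$-competitive algorithm for Max-IS in the rate model.
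\end{lemma}

\begin{proof}
After multiplying by the probability of the condition, the inequalities~\eqref{eq:rate} are linear in the distribution of $(T,X)$. So the priors form a polytope. There are finitely many deterministic online algorithms whose output is independent on every sequence. An algorithm for a given prior is a mixture of these, if we let it reject everything once the observed prefix has probability zero. The payoff $\E[\ALG]-\E|T|/\alpha$ is bilinear in the mixture and the prior. By the minimax theorem, one mixture has non-negative payoff against all priors. An instance with $\OPT>0$ becomes a prior when $T$ is fixed to be a largest independent set of green nodes.
\end{proof}

\section{Unweighted Independent Set}\label{sec:unweighted}

\subsection{Upper Bound}

\begin{theorem}\label{thm:unweighted}
For every downward-closed family $\F$ and all $K$ and $c$, there is an $O(c\log n)$-competitive algorithm for Max-IS in the rate model.
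\end{theorem}

By Lemma~\ref{lem:minimax} we may fix a prior. The algorithm waits until a random time and is then active for a $\Theta(1/\log n)$ fraction of the steps. It cannot identify $T$. Instead it invents a fictitious solution $T'$ that has the same distribution as $T$ given what it has seen. It does not fix $T'$ at once, but draws random members of $T'$ one at a time. Whenever possible, it couples the next member with the next arrival and accepts that node. The output is then a subset of $T'$ and hence independent.

Two things have to be shown. The first is that nodes arrive with high enough probability for this coupling to succeed (Lemma~\ref{lem:open}). The second is more delicate. Since $T'$ is assembled from the input, it is correlated with the input, and the adversary might be able to withhold just the nodes that $T'$ needs. Lemma~\ref{lem:leak} excludes this.

Let $k=\E|T|\ge1$ and $L=1+\ln n$. Note that $\gamma|T|\le1$ by~\eqref{eq:rate} for $s=1$. We use the parameters
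\[
\eps=\frac1{20},\qquad \kappa=\frac{\eps^2}{2}=\frac1{800},\qquad M=2500,\qquad
N=\Big\lfloor\frac{\eps K}{2}\Big\rfloor,\qquad \ell=\Big\lfloor\frac{\eps N}{ML}\Big\rfloor .
\]
If $\ell=0$, then $K=O(L)$, and accepting $X_1$ already yields $\gamma k=\Omega(k/(cL))$. So we assume $\ell\ge1$, in which case $\ell=\Omega(K/L)$. Throughout, $0/0$ is read as $0$.

Let $t$ be uniform in $\{0,\dots,N-1\}$ and independent of $(T,X)$, and let $H=(t,X_{\le t})$. As a thought experiment, consider \emph{samples} $Y=(Y_1,\dots,Y_{M\ell})$. Given $(T,X,t)$ they are independent, and each of them equals any particular $v\in T$ with probability $\gamma$ and equals $\bot$ otherwise. Define
\[
\pi_j(v)=\Pr[v\in T\mid H,Y_{\le j}],\qquad \hat\pi(v)=\pi_{M\ell}(v),\qquad a_s(x)=\Pr[X_s=x\mid X_{<s}] .
\]
Let $m(v)>0$ be a median of $\hat\pi(v)$ conditioned on $H$ and on $v\in T$. If $\pi_0(v)=0$, let $m(v)=1$. The \emph{cap} of $v$ is $\mu(v)=2m(v)/\eps$. Both numbers are functions of $H$. We call $v$ \emph{open} in step $s>t$ if
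\[
a_s(v)\;\ge\;\kappa\gamma\,\mu(v)\;=\;\eps\gamma\, m(v).
\]

The algorithm never sees $Y$. It generates its own samples $Y'_1,Y'_2,\dots$, and $\pi'_j$ denotes the function $\pi_j$ evaluated at $H$ and $Y'_{\le j}$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Unweighted Online-Max-IS for a given prior}\label{alg:unweighted}
choose $t\in\{0,\dots,N-1\}$ and $b\in\{0,\ell,\dots,(M-1)\ell\}$ uniformly at random\;
observe and reject $X_1,\dots,X_t$\;
draw $Y'_{\le b}$ from the distribution of $Y_{\le b}$ given $H$\;
\For{$i=1,\dots,\ell$, with $s=t+i$ and $j=b+i$}{
let $p(v)=\kappa\gamma\,\pi'_{j-1}(v)$ if $v$ is open in step $s$ and $\pi'_{j-1}(v)\le\mu(v)$, and $p(v)=0$ otherwise\;
let $\bar p=\sum_{v}p(v)$\;
if $X_s$ is a node $v$, then with probability $p(v)/a_s(v)$ accept $v$ and set $Y'_j=v$\;
if nothing was accepted in this step, set $Y'_j=v$ with probability $(\gamma\pi'_{j-1}(v)-p(v))/(1-\bar p)$ for each $v\in V$, and $Y'_j=\bot$ with the remaining probability\;
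}
reject all remaining nodes\;
\end{algorithm}

The probabilities are well defined, because $p(v)\le a_s(v)$ and $\gamma\sum_v\pi'_{j-1}(v)\le1$. In particular $\bar p\le\kappa$. For the analysis we finally draw a set $T'$ from the distribution of $T$ given $H$ and $Y_{\le b+\ell}=Y'_{\le b+\ell}$. From now on, $s$ and $j$ stand for $t+i$ and $b+i$.

\begin{lemma}\label{lem:sim}
For every fixed $b$ the following holds.
\begin{enumerate}
\item[(a)] Given $t$ and $X_{<s}$, the arrival $X_s$ has distribution $a_s$ and is independent of $Y'_{<j}$.
\item[(b)] $(H,Y'_{\le b+\ell},T')$ has the same distribution as $(H,Y_{\le b+\ell},T)$.
\item[(c)] $\Pr[v\in T'\mid t,X_{\le s},Y'_{\le j}]=\pi'_j(v)$ for $0\le i\le\ell$.
\end{enumerate}
The accepted nodes form an independent set.
\end{lemma}

\begin{proof}
The samples $Y'_{<j}$ are computed from $X_{<s}$ and coins that are independent of $X$. This gives~(a). Hence, given $(t,X_{<s},Y'_{<j})$, node $v$ is accepted in step $s$ with probability $p(v)$, and $Y'_j=v$ has total probability $\gamma\pi'_{j-1}(v)$. This is exactly the distribution of $Y_j$ given $H$ and $Y_{<j}=Y'_{<j}$, which proves~(b). It also shows $\E[\pi'_j(v)\mid t,X_{<s},Y'_{<j}]=\pi'_{j-1}(v)$. As (c) holds for $i=\ell$ by definition, it holds for all $i$ by backward induction. Every accepted node is one of the samples $Y'_j$. By~(b), it lies in $T'$, and $T'\in\F$.
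\end{proof}

We next show that many likely members of $T$ are open. The reason is that the samples contain little information about the input. The arrival probabilities therefore cannot be much smaller than they would look to someone who knows the samples. We use mutual information $I(\cdot\,;\cdot)$ with natural logarithms and its standard properties~\cite{CT}.

\begin{lemma}\label{lem:open}
Fix $i\in\{1,\dots,\ell\}$ and let $A_v$ be the event that $v$ is open in step $s=t+i$. Then $\sum_v\E[\pi_0(v)\one_{A_v}]\ge k/4$.
\end{lemma}

\begin{proof}
Let $q_u(v)=\Pr[v\in T\mid X_{\le u}]$, so that $q_0(v)=\Pr[v\in T]$ and $q_t=\pi_0$. Consider the concave function $\varphi(x)=x\ln(\e/x)$. Its tangent at $1/n$ gives $\varphi(x)\le x\ln n+1/n$, and so
\begin{equation}\label{eq:entropy}
\sum_v\varphi(q_0(v))\le k\ln n+1\le Lk .
\end{equation}
Let $\psi(y,x)=y\ln(y/x)-y+x=\varphi(x)+\varphi'(x)(y-x)-\varphi(y)$. We have
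\begin{equation}\label{eq:psi}
\psi(y,x)\ge\frac{(y-x)^2}{2(x+y)}\qquad\text{and}\qquad y\le\psi(y,x)+2x .
\end{equation}
The first inequality follows from $\varphi''(u)=-1/u$, and the second from $u\ln u-2u+\e\ge0$ for $u=y/x$.

\paragraph{Step 1: The samples say little about the input.}
With $U=1-\gamma|T|\in[0,1]$,
\[
I(Y_1;T)=\gamma\sum_v q_0(v)\ln\frac1{q_0(v)}+\E[U\ln U]-\E[U]\ln\E[U].
\]
The last two terms together are at most $1-\E[U]=\gamma k$. So $I(Y_1;T)\le\gamma\sum_v\varphi(q_0(v))\le\gamma Lk$. Given $T$, the samples are independent of each other and of $X$. Therefore
\begin{equation}\label{eq:info}
\sum_{u=1}^K I(Y;X_u\mid X_{<u})=I(Y;X)\le I(Y;T)\le M\ell\gamma Lk\le\eps N\gamma k .
\end{equation}

\paragraph{Step 2: Many members of $T$ are open.}
Fix $t$ for the moment. Let $D_v$ be the event $a_s(v)<\eps\gamma\hat\pi(v)$, which is determined by $X_{<s}$ and $Y$. Let $\beta(x)=\Pr[X_s=x\mid X_{<s},Y]$. For $v\in T$, condition~\eqref{eq:rate} remains valid given $T$ and $Y$. Together with~\eqref{eq:psi} this yields
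\begin{align*}
\gamma\,\Pr[v\in T,\ v\text{ not in }X_{<s},\ D_v]&\le\Pr[X_s=v,\ D_v]=\E[\beta(v)\one_{D_v}]\\
&\le\E[\psi(\beta(v),a_s(v))]+2\,\E[a_s(v)\one_{D_v}]\\
&\le\E[\psi(\beta(v),a_s(v))]+2\eps\gamma\, q_0(v).
\end{align*}
The non-negative terms $\E[\psi(\beta(x),a_s(x))]$ for $x\in V\cup\{\bot\}$ sum to $I(Y;X_s\mid X_{<s})$. As $t$ varies, $s$ takes $N$ different values. By~\eqref{eq:info}, this information is thus at most $\eps\gamma k$ on average over $t$. Moreover $s\le2N\le\eps K$, so by the upper bound in~\eqref{eq:rate} a member of $T$ occurs in $X_{<s}$ with probability at most $\eps$. Summing over $v$ and averaging over $t$, we get $\sum_v\Pr[v\in T,\ D_v]\le4\eps k$.

If $\hat\pi(v)\ge m(v)$ and $D_v$ does not occur, then $v$ is open. As $m(v)$ is a median,
\begin{equation}\label{eq:trueopen}
\sum_v\E[q_{s-1}(v)\one_{A_v}]=\sum_v\Pr[v\in T,\ A_v]\ge\Big(\frac12-4\eps\Big)k .
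\end{equation}

\paragraph{Step 3: The posterior hardly moves.}
Each $q_u(v)$ is a martingale in $u$. So $\Theta_u=\sum_v\E[\varphi(q_u(v))]$ is non-increasing, and it lies in $[0,Lk]$ by~\eqref{eq:entropy}. The average of $\Theta_t-\Theta_{t+i-1}$ over $t$ is therefore at most $\ell Lk/N\le\eps k/M$. This average equals $\sum_v\E[\psi(q_{s-1}(v),q_t(v))]$. By~\eqref{eq:psi} and the Cauchy--Schwarz inequality,
\[
\sum_v\E|q_{s-1}(v)-q_t(v)|\le\sqrt{2\eps k/M}\cdot\sqrt{2k}\le\eps k .
\]
With~\eqref{eq:trueopen} we obtain $\sum_v\E[\pi_0(v)\one_{A_v}]\ge(\frac12-5\eps)k=k/4$.
\end{proof}

To transfer this bound to $T'$, we use a potential whose range is $k$ rather than $k\log n$. For $\mu>0$ let $g_\mu(x)=\mu x/(\mu+x)$. For $x\ge0$ and $x+\Delta\ge0$, the distance of this concave function from its tangent is
\[
R_\mu(x,\Delta):=g_\mu(x)+g'_\mu(x)\Delta-g_\mu(x+\Delta)=\frac{\mu^2\Delta^2}{(\mu+x)^2(\mu+x+\Delta)} .
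\]
If $x\to x+\Delta$ is a martingale increment, the expected decrease of $g_\mu$ is $\E[R_\mu(x,\Delta)]$. We compare $R_\mu$ with
\[
\omega(x,\Delta)=\frac{\Delta^2}{x+|\Delta|}\qquad(x\ge0,\ \Delta\in\mathbb R).
\]
This function is homogeneous of degree one, decreasing in $x$, and increasing in $|\Delta|$. It is jointly convex, being the perspective of the convex function $u^2/(1+|u|)$. We have
\begin{equation}\label{eq:compare}
R_\mu(x,\Delta)\le\omega(x,\Delta)\quad\text{always},\qquad\qquad R_\mu(x,\Delta)\ge\tfrac18\,\omega(\mu,\Delta)\quad\text{if }x\le\mu .
\end{equation}
The second bound and the case $\Delta\ge0$ of the first are immediate. If $\Delta<0$, then $|\Delta|\le x$ and $R_\mu(x,\Delta)\le\mu\Delta^2/(\mu+x)^2\le\Delta^2/(4x)\le\omega(x,\Delta)$.

The potential is $\Phi_u=\sum_v\E[g_{\mu(v)}(\pi_u(v))]$ for $0\le u\le M\ell$. It is non-increasing and lies in $[0,k]$. By the random choice of $b$,
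\begin{equation}\label{eq:drop}
\E_b[\Phi_b-\Phi_{b+\ell}]\le k/M .
\end{equation}
By Lemma~\ref{lem:sim}(b), we may replace $\pi$ by $\pi'$ when we evaluate the potential. Let $f_v$ be the indicator of the event $\pi'_b(v)\le\mu(v)/2$. Nodes with $f_v=1$ rarely exceed their cap while the algorithm is active.

\begin{lemma}\label{lem:cap}
For $0\le i\le\ell$ we have $\sum_v\E\big[f_v\,\pi'_j(v)\,\one_{\pi'_j(v)>\mu(v)}\big]\le48k/M$.
\end{lemma}

\begin{proof}
If $x\le\mu/2$ and $y>\mu$, then $y-x\ge y/2$. So \eqref{eq:compare} gives $R_\mu(x,y-x)\ge\omega(y,y/2)/8=y/48$. Apply this with $x=\pi'_b(v)$ and $y=\pi'_j(v)$. For fixed $b$, the sum in the lemma is then at most $48(\Phi_b-\Phi_j)$. Now use~\eqref{eq:drop}.
\end{proof}

What an observer of the input knows about $T'$ is described by the martingales
\[
z_i(v)=\Pr[v\in T',\ f_v=1\mid b,t,X_{\le t+i}],\qquad 0\le i\le\ell .
\]
We show that they barely move. The proof rests on the symmetry of covariance. What the arrival of $x$ tells the observer about $v$ is charged to what a sample equal to $v$ would tell the algorithm about $x$.

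\begin{lemma}\label{lem:leak}
For $0\le i\le\ell$ we have $\sum_v\E|z_i(v)-z_0(v)|\le k/\sqrt M$.
\end{lemma}

\begin{proof}
Fix $b$. Let $\Psi_i=\sum_v\E[g_{z_0(v)}(z_i(v))]$, where terms with $z_0(v)=0$ are zero. We claim that for $1\le i\le\ell$,
\begin{equation}\label{eq:charge}
\Psi_{i-1}-\Psi_i\;\le\;72\kappa\,(\Phi_{j-1}-\Phi_j).
\end{equation}
This implies the lemma. Indeed, the formula for $R_\mu(\mu,\Delta)$ gives
\[
\sum_v\E\left[\frac{(z_i(v)-z_0(v))^2}{z_i(v)+z_0(v)}\right]=4(\Psi_0-\Psi_i)\le288\kappa\,(\Phi_b-\Phi_{b+\ell}).
\]
By~\eqref{eq:drop}, the average of this over $b$ is at most $k/(2M)$. Since $\sum_v\E[z_i(v)+z_0(v)]\le2k$, the Cauchy--Schwarz inequality yields the stated bound.

To prove~\eqref{eq:charge}, consider the state $S=(t,X_{<s},Y'_{<j})$ before step $s$. Abbreviate $\pi=\pi'_{j-1}$ and $a=a_s$. Let $C(v,x)$ be the covariance of the events $v\in T$ and $x\in T$ given $H$ and $Y_{<j}=Y'_{<j}$. By Bayes' rule,
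\begin{equation}\label{eq:bayes}
\pi'_j(v)=\pi(v)+C(v,x)/\pi(x)\qquad\text{if }Y'_j=x\in V .
\end{equation}
We compare both sides of~\eqref{eq:charge} with the expectation of
\[
Z=\sum_{x:\ \pi(x)\le\mu(x)}\ \sum_{v}\ \omega\big(\mu(x)\pi(v),\,C(v,x)\big).
\]

\paragraph{The decrease of $\Phi$.}
Given $S$, the sample $Y'_j$ equals $v$ with probability $\gamma\pi(v)$. In that case $\pi(x)$ changes by $C(v,x)/\pi(v)$, by~\eqref{eq:bayes} and the symmetry of $C$. We drop the non-negative contributions of the outcome $\bot$ and of the nodes $x$ above their cap. Then \eqref{eq:compare} and homogeneity give
\begin{equation}\label{eq:private}
\Phi_{j-1}-\Phi_j\;\ge\;\E\Bigg[\sum_{x:\ \pi(x)\le\mu(x)}\sum_v\frac{\gamma\pi(v)}8\;\omega\Big(\mu(x),\frac{C(v,x)}{\pi(v)}\Big)\Bigg]=\frac\gamma8\,\E[Z].
\end{equation}

\paragraph{The decrease of $\Psi$.}
Fix $v$ and let $\Delta(x)=\E[\pi'_j(v)\mid S,X_s=x]-\pi(v)$. By Lemma~\ref{lem:sim}(a) and~(c),
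\[
z_{i-1}(v)=\E[f_v\,\pi(v)\mid t,X_{\le s}]\qquad\text{and}\qquad z_i(v)-z_{i-1}(v)=\E[f_v\,\Delta(X_s)\mid t,X_{\le s}] .
\]
By~\eqref{eq:compare} and Jensen's inequality, the contribution of $v$ to $\Psi_{i-1}-\Psi_i$ is at most
\begin{equation}\label{eq:jensen}
\E\big[\omega(z_{i-1}(v),z_i(v)-z_{i-1}(v))\big]\le\E\big[\omega(\pi(v),\Delta(X_s))\big].
\end{equation}

Now fix $S$ and put $p(\bot)=0$. Let $d(x)=\kappa\gamma\,C(v,x)/a(x)$ if $p(x)>0$, and $d(x)=0$ otherwise. Let $\bar d=\sum_x a(x)d(x)$. An arrival $x$ is accepted with probability $p(x)/a(x)$. By~\eqref{eq:bayes}, this case contributes exactly $d(x)$ to $\Delta(x)$. If nothing is accepted, the distribution of $Y'_j$ does not depend on $X_s$. The expected change of $\pi(v)$ in that case is $-\bar d/(1-\bar p)$, because the overall expected change is zero. Hence
\[
\Delta(x)=d(x)-\Big(1-\frac{p(x)}{a(x)}\Big)\frac{\bar d}{1-\bar p}\qquad\text{and so}\qquad|\Delta(x)|\le|d(x)|+2|\bar d| .
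\]
Convexity and $\omega(y,3\delta)\le9\,\omega(y,\delta)$ give $\omega(\pi(v),\Delta(x))\le3\,\omega(\pi(v),d(x))+6\,\omega(\pi(v),\bar d)$. Applying Jensen's inequality to $\bar d$ and then homogeneity, we get
\begin{align*}
\sum_x a(x)\,\omega(\pi(v),\Delta(x))&\le9\sum_x a(x)\,\omega(\pi(v),d(x))\\
&=9\sum_{x:\ p(x)>0}\omega\big(a(x)\pi(v),\,\kappa\gamma\, C(v,x)\big)\\
&\le9\kappa\gamma\sum_{x:\ \pi(x)\le\mu(x)}\omega\big(\mu(x)\pi(v),\,C(v,x)\big).
\end{align*}
The last step uses that $p(x)>0$ implies $a(x)\ge\kappa\gamma\mu(x)$ and $\pi(x)\le\mu(x)$. Summing over $v$ and using~\eqref{eq:jensen}, we obtain $\Psi_{i-1}-\Psi_i\le9\kappa\gamma\,\E[Z]$. Together with~\eqref{eq:private}, this proves~\eqref{eq:charge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
We first bound $z_0(v)$ from below. Fix $b$. By Lemma~\ref{lem:sim}(b) and the choice of $m(v)$,
\begin{align*}
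z_0(v)&=\Pr[v\in T,\ \pi_b(v)\le m(v)/\eps\mid H]\\
&\ge\Pr[v\in T,\ \hat\pi(v)\le m(v)\mid H]-\Pr[v\in T,\ \hat\pi(v)<\eps\pi_b(v)\mid H]\\
&\ge\tfrac12\pi_0(v)-\E\big[\hat\pi(v)\one_{\hat\pi(v)<\eps\pi_b(v)}\mid H\big]\;\ge\;\big(\tfrac12-\eps\big)\pi_0(v).
\end{align*}

Now fix $i\in\{1,\dots,\ell\}$. The event $A_v$ is determined by $t$ and $X_{<s}$. By Lemma~\ref{lem:sim}(c) and Lemmas~\ref{lem:leak} and~\ref{lem:open},
\[
\sum_v\E[f_v\,\pi'_{j-1}(v)\one_{A_v}]=\sum_v\E[z_{i-1}(v)\one_{A_v}]\ge\Big(\frac12-\eps\Big)\frac k4-\frac k{\sqrt M} .
\]
By Lemma~\ref{lem:cap}, the probability that a node is accepted in step $t+i$ is therefore
\[
\E[\bar p]=\kappa\gamma\sum_v\E\big[\pi'_{j-1}(v)\one_{A_v}\one_{\pi'_{j-1}(v)\le\mu(v)}\big]\ge\kappa\gamma k\Big(\frac9{80}-\frac1{50}-\frac{48}{2500}\Big)\ge\frac{\kappa\gamma k}{15} .
\]
Summing over $i$ gives $\E[\ALG]\ge\ell\kappa\gamma k/15=\Omega(k/(cL))$. The hidden constant is absolute, so Lemma~\ref{lem:minimax} completes the proof.
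\end{proof}

\subsection{Lower Bound}

The short active period of Algorithm~\ref{alg:unweighted} reflects a real obstacle. The adversary can hide the green nodes among many decoys that disappear one after another.

\begin{theorem}\label{thm:lower1}
For all large $n$ there is an $n$-node graph on which every algorithm for Max-IS in the Byzantine secretary model has competitive ratio $\Omega(\log n)$.
\end{theorem}

We state the construction in a form that can be reused with weights. Let $Q=\lfloor\sqrt n\rfloor$ and $\lambda=\ln Q$. Let $G_0$ be a node-weighted graph with at most $Q$ nodes, and let $0<p\le\frac12$. Take $Q$ copies of $G_0$ and join every two nodes from different copies by an edge. Add isolated red nodes of weight $0$ to reach $n$ nodes.

We draw a random instance as follows, making all choices independently. Each copy gets an exponentially distributed \emph{lifetime} with mean $1/\lambda$. Each node of each copy is \emph{active} with probability $p$ and gets a uniform time in $[0,1]$. An active node whose time lies within the lifetime of its copy arrives at that time, with its weight from $G_0$. All other nodes arrive at time $1$ with weight $0$. If some copy has lifetime at least $1$, the active nodes of the first such copy are green. All other nodes are red.

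The times of the green nodes are uniform and independent of the colors, the weights, and the red times. So this is a distribution over Byzantine instances, and it suffices to compare $\E[\OPT]$ with $\E[\ALG]$ under it. We may assume that the algorithm rejects all nodes of weight $0$.

\begin{lemma}\label{lem:decoy}
The construction has the following properties.
\begin{enumerate}
\item[(a)] With probability at least $1-1/\e$ some copy has lifetime at least $1$. Given this, the green set contains each node of one copy independently with probability $p$.
\item[(b)] All accepted nodes belong to one copy. For each time $u$ after the first acceptance, let $S_u$ be a set of nodes of this copy that is determined by the events before $u$ and has weight at most $W$ in $G_0$. Then the nodes that belong to $S_u$ at their arrival time $u$ have expected total weight at most $2pW/\lambda$.
\end{enumerate}
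\end{lemma}

\begin{proof}
Each lifetime is at least $1$ with probability $\e^{-\lambda}=1/Q$, which gives~(a). Nodes from different copies are adjacent, so only one copy can be used. Condition on all events before time $u<1$, including which copies are still alive. An unseen node of a living copy then arrives at rate $p/(1-pu)\le2p$. So weight from $S_u$ arrives at rate at most $2pW$ while the copy is alive, and at rate zero afterwards. At the first acceptance the copy is alive, and its remaining lifetime is again exponential with mean $1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower1}]
Let $G_0$ consist of $Q$ isolated nodes of weight $1$, and let $p=\frac12$. Lemma~\ref{lem:decoy} gives $\E[\OPT]\ge(1-1/\e)Q/2$ and $\E[\ALG]\le1+Q/\lambda$.
\end{proof}

\section{Weighted Independent Set}\label{sec:weighted}

\subsection{Upper Bound}

We reduce to the unweighted problem by a random threshold. Red nodes can distort any estimate of the scale of the weights. However, if they inflate it by more than a factor $n$, then accepting a random node is already good enough. We assume $K\ge4$, since otherwise accepting $X_1$ is $O(c)$-competitive.

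\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Weighted Online-Max-IS}\label{alg:weighted}
with probability $\frac12$, choose a uniformly random node of $V$, accept it if it arrives, and stop\;
otherwise, reject the arrivals of the first $K_1=\lfloor K/4\rfloor$ steps, and let $B$ be their largest weight ($0$ if there is none)\;
choose $x\in\{0,\dots,\lceil\log_2(2n^2)\rceil\}$ uniformly at random\;
in the remaining steps, replace every node of weight less than $2^{-x}B$ by $\bot$, and run the algorithm of Theorem~\ref{thm:unweighted} with parameters $K-K_1$ and $2c$\;
\end{algorithm}

\begin{theorem}\label{thm:weighted}
Algorithm~\ref{alg:weighted} is $O(c^2\log^2n)$-competitive for Max-Weight-IS in the rate model, for every downward-closed family $\F$.
\end{theorem}

\begin{proof}
Assume $\OPT>0$. Let $h$ be the deleted heaviest green node, and let $O$ be an independent set of other green nodes with weight $\OPT$. The set $O'=\{v\in O: w(v)\ge\OPT/(2n)\}$ has weight at least $\OPT/2$. Let $J=O(\log n)$ be the number of choices for $x$, and let $\alpha=O(c\log n)$ be the ratio of the unweighted algorithm. We call the first $K_1$ steps the first phase. Let $\mathcal E$ be the event $B>n\cdot\OPT$. The first branch of the algorithm has expected weight at least $\Pr[\mathcal E]\cdot\OPT$.

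For the second branch, condition on $x$ and on a first phase in which $h$ arrives and $\mathcal E$ does not occur. The filtered remaining sequence is an instance of the rate model with parameters $K-K_1$ and $2c$. Its green nodes are the outstanding nodes of $O'$ with weight at least $2^{-x}B$. Indeed, \eqref{eq:rate} is preserved when we average over pasts that look the same after filtering. Every $v\in O'$ satisfies $B/(2n^2)\le w(v)\le w(h)\le B$, so one of the thresholds lies in $[w(v)/2,w(v)]$. Averaging over $x$, the expected weight of the output is at least $\sum w(v)/(2J\alpha)$, where the sum ranges over the outstanding nodes of $O'$.

Fix $v\in O'$. Before any step of the first phase, both $h$ and $v$ are outstanding with probability at least $1-2K_1/K\ge\frac12$. Given this, $h$ arrives in that step with probability at least $\gamma$. After that, $v$ stays outstanding until the end of the phase with probability at least $\frac34$. So with probability at least $\frac38K_1\gamma\ge\frac3{64c}$, the first phase contains $h$ but not $v$. Altogether,
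\[
\E[\ALG]\ge\frac12\Pr[\mathcal E]\cdot\OPT+\frac12\Big(\frac3{64c}-\Pr[\mathcal E]\Big)\frac{\OPT}{4J\alpha}\ge\frac{3\,\OPT}{512\,cJ\alpha}.\qedhere
\]
\end{proof}

By Proposition~\ref{prop:byz}, Theorems~\ref{thm:unweighted} and~\ref{thm:weighted} give ratios $O(\log n)$ and $O(\log^2n)$ in the Byzantine secretary model.

\subsection{Lower Bound}

The loss from using a single weight class is almost unavoidable, and it multiplies with the loss from the decoys.

\begin{theorem}\label{thm:lower2}
For all large $n$ there is an $n$-node graph on which every algorithm for Max-Weight-IS in the Byzantine secretary model has competitive ratio $\Omega(\log^2n/\log\log n)$.
\end{theorem}

We apply Lemma~\ref{lem:decoy} to a graph $G_0$ with many layers, of which an online algorithm can exploit essentially only one at any time. Let
\[
\Lambda=\lceil\ln n\rceil,\qquad J=\Big\lfloor\frac{\ln n}{20\ln\Lambda}\Big\rfloor,\qquad p=\Lambda^{-4},\qquad k_j=\Lambda^{5j},\qquad\theta_j=k_j/\Lambda^2 .
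\]
For $j=1,\dots,J$, layer $V_j$ has $k_j/p$ nodes of weight $1/k_j$. (Multiplying by $k_J$ makes the weights integral.) The active nodes of each layer have expected total weight $1$. For large $n$ there are at most $2\Lambda^4n^{1/4}\le Q$ nodes in total.

\begin{lemma}\label{lem:layers}
For large $n$ there is a graph $G_0$ on $V_1\cup\dots\cup V_J$ with the following properties.
\begin{enumerate}
\item[(a)] For $i<j$ and any set of $\theta_j$ nodes of $V_j$, fewer than $|V_i|/\Lambda$ nodes of $V_i$ have no neighbor in this set.
\item[(b)] If each node is active independently with probability $p$, the heaviest independent set of active nodes has expected weight at least $J/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $i<j$, join each node of $V_i$ to each node of $V_j$ independently with probability $1/(4\Lambda k_i)$. There are no other edges. Given $\theta_j$ nodes of $V_j$ and $|V_i|/\Lambda=\Lambda^3k_i$ nodes of $V_i$, the probability that no edge runs between them is at most $\exp(-\theta_j\Lambda^2/4)$. As $|V_i|\le k_j/\Lambda=\theta_j\Lambda$, there are at most $n^{\theta_j}2^{|V_i|}\le\exp(2\theta_j\Lambda)$ such pairs of sets. By a union bound, (a) fails with probability at most $\frac14$ for large $n$.

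The active nodes that have no active neighbor in a layer of smaller index form an independent set. Over the choice of edges and active nodes, a node has at most $J/(4\Lambda)\le\frac14$ such neighbors in expectation. So this set has expected weight at least $3J/4$. For every fixed graph its expected weight is at most $J$. The graphs violating~(a) thus contribute at most $J/4$, and some graph satisfies both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower2}]
Deleting the heaviest green node costs at most $1$. So Lemmas~\ref{lem:decoy}(a) and~\ref{lem:layers}(b) give $\E[\OPT]\ge(1-1/\e)J/2-1=\Omega(J)$.

Consider any online algorithm and the copy in which it accepts nodes. Call layer $j$ \emph{saturated} once $\theta_j$ of its nodes have been accepted. The nodes accepted while their layer is not yet saturated have total weight at most $\sum_j\theta_j/k_j=J/\Lambda^2\le1/\lambda$.

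Every other accepted node belongs, at its arrival time $u$, to the set $S_u$ of nodes that lie in a saturated layer and have no accepted neighbor. The saturated layer of largest index has total weight $1/p$. By Lemma~\ref{lem:layers}(a), each layer of smaller index contributes at most $1/(p\Lambda)$ to the weight of $S_u$. Hence $S_u$ has weight at most $2/p$. Lemma~\ref{lem:decoy}(b) now gives $\E[\ALG]\le1/\lambda+4/\lambda$. The ratio is therefore $\Omega(J\lambda)=\Omega(\log^2n/\log\log n)$.
\end{proof}

\section{Conclusion}

On a known graph, the polynomial worst-case barrier for online independent set disappears as soon as the nodes of one good solution arrive at steady rates. No independence between nodes, no assumption on the rest of the input, and no graph structure is required. We determined the optimal ratio up to a constant factor without weights, and up to a factor $O(\log\log n)$ with weights.

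Several questions remain open. The first is to close the gap in the weighted case. The second is whether a polylogarithmic ratio is possible in the Byzantine secretary model when edges are revealed only on arrival. Our analysis uses that a node of a known graph carries only $O(\log n)$ bits of information. Third, our algorithms rely on a clock, and it would be interesting to extend them to the injection model of~\cite{GKRS}, where only the relative order of the green nodes is random. Finally, one would like to replace the minimax step by an algorithm that is efficient given an oracle for the offline problem.

\end{document}
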